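\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Subspace profiles and the branching rule]{Subspace profiles and the branching rule\\ for $q$-Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ram answered a question of Bender, Coley, Robbins and Rumsey by writing the number of subspaces with a given profile under a linear operator over a finite field as a Hall scalar product with a dual $q$-Whittaker function. We give a short proof of this formula for all operators, profiles and finite fields. An interpolation argument shows that the profile counts satisfy linear relations whose coefficients are those of the $q$-Whittaker branching rule, and the formula follows by induction on the number of variables. The proof quotes only the branching rule and the $q$-binomial theorem. It applies equally to semilinear maps, and it gives the probability that random Krylov sequences of unequal lengths span the whole space.
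\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $V$ is a vector space of dimension $n\geq 0$ over the finite field $\Fq$, and $\Delta$ is a linear operator on $V$.

\begin{definition}
For a subspace $S\subseteq V$, put $S_0=0$ and $S_j=S+\Delta S+\cdots+\Delta^{j-1}S$ for $j\geq 1$. The \emph{profile} of $S$ is the sequence $\mu(S)=(\mu_1,\mu_2,\ldots)$ with $\mu_j=\dim S_j/S_{j-1}$.
\end{definition}

Since $\Delta$ maps $S_j/S_{j-1}$ onto $S_{j+1}/S_j$, every profile is a partition, of size at most $n$. Write $\sigma(\mu,\Delta)$ for the number of subspaces of $V$ whose profile is $\mu$. The following problem goes back to Bender, Coley, Robbins and Rumsey \cite{BCRR}.

\begin{problem}\label{prob}
Find a formula for $\sigma(\mu,\Delta)$.
\end{problem}

Those authors found linear equations among the numbers $\sigma(\mu,\Delta)$ and deduced product formulas when $\Delta$ is regular nilpotent or has irreducible characteristic polynomial. Further special cases were treated by Chen and Tseng \cite{CT}, by Prasad and Ram \cite{PR1,PR2}, and by Ram and Schlosser \cite{RS}, who settled the diagonalizable case. Ram \cite{Ram} then solved Problem~\ref{prob} completely.

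\begin{theorem}[Ram]\label{thm:main}
For every prime power $q$, every operator $\Delta$ on $V$ and every partition $\mu$,
\begin{align*}
\sigma(\mu,\Delta)=(-1)^{\sum_{j\geq 2}\mu_j}\,q^{\sum_{j\geq 2}\binom{\mu_j}{2}}\,
\langle F_\Delta(x),\widetilde{W}_\mu(x;q)\,h_{n-|\mu|}\rangle .
\end{align*}
\end{theorem}

In this formula $F_\Delta$ is the generating function for flags of $\Delta$-invariant subspaces, $\widetilde W_\mu$ is a dual $q$-Whittaker function and $h_k$ is a complete homogeneous symmetric function. The definitions are recalled in Section~\ref{sec:prelim}.

The proof in \cite{Ram} has three stages. The first uses a recursion of Chen and Tseng to show that $\sigma(\mu,\Delta)$ is a linear combination of the coefficients of $F_\Delta$, with weights that are polynomials in $q$ independent of $\Delta$. (See also \cite[Sec.~2]{BP}, where the existence of such weights is traced to \cite{BCRR}.) The second finds the weights for $|\mu|=n$ from the solution of the diagonalizable case in \cite{RS}, by a calculation with plethysm and Kostka--Foulkes polynomials. The third passes to $|\mu|<n$ by means of the equations of \cite{BCRR}, a determinant of Buck, Coley and Robbins \cite{BCR}, a $q$-binomial summation and the Pieri rule. Among later papers, \cite{RamSimple} revisits the irreducible case, \cite{RamOrbit} applies Theorem~\ref{thm:main} to matrices with prescribed entries, and Oblomkov \cite{Ob} carries out the first stage in the Grothendieck ring of varieties. We know of no other proof of the general formula.

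Here we show that the first two stages and the determinant can all be dropped. Let $a_\mu(\Delta)$ be $\sigma(\mu,\Delta)$ divided by the sign and the power of $q$ in Theorem~\ref{thm:main}. Without knowing a formula for any of these numbers, we prove that
\begin{align}\label{eq:intro}
a_\mu(\Delta)=\sum_{\eta\vdash n}\psi_{\eta/\mu}\,a_\eta(\Delta),
\end{align}
where $\psi_{\eta/\mu}$ is the coefficient in the branching rule for $q$-Whittaker functions. The left side is a sum over the invariant subspaces of dimension $|\mu|$. So \eqref{eq:intro} matches the removal of the last step of an invariant flag with the removal of the last variable of a $q$-Whittaker function, and the theorem follows by induction, for all $\mu$ at once.

Two lemmas lead to \eqref{eq:intro}, and both are proved in full. Lemma~\ref{lem:random} gives the equations of \cite{BCRR}, whose authors also introduced the method of proving them by probability and M\"obius inversion. Lemma~\ref{lem:newton} rests on a polynomial form of the summation in \cite[Sec.~5]{Ram}, where the two facts serve to extend a formula already known for $|\mu|=n$. Our contribution is to obtain \eqref{eq:intro} from them directly and to observe that it implies the whole theorem.

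Section~\ref{sec:prelim} fixes notation and states the two classical identities that we use. Equation~\eqref{eq:intro} is proved in Section~\ref{sec:relations}, and Theorem~\ref{thm:main} in Section~\ref{sec:formula}. Section~\ref{sec:krylov} records a consequence for Krylov sequences.

\section{Invariant flags and \texorpdfstring{$q$}{q}-Whittaker functions}\label{sec:prelim}

We follow the notation of Macdonald \cite{Mac}. Partitions are padded with infinitely many zeros, $\nu'$ is the conjugate of $\nu$, and $\eta\subseteq\nu$ means that $\eta_i\leq\nu_i$ for all $i$. Put
\begin{align*}
\gamma(k)=(-1)^kq^{\binom k2},\qquad
a_\mu(\Delta)=\frac{\sigma(\mu,\Delta)}{\prod_{j\geq 2}\gamma(\mu_j)}.
\end{align*}
The number of $k$-dimensional subspaces of $\Fq^m$ is written $\qbin mk$; it is zero unless $0\leq k\leq m$. For integers $0\leq l\leq m$, we have
\begin{align}\label{eq:qbin}
\sum_{k=l}^{m}\qbin{m-l}{k-l}\gamma(k)z^k=\gamma(l)z^l\prod_{k=l}^{m-1}(1-q^kz).
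\end{align}
The case $l=0$ is the $q$-binomial theorem \cite[Eq.~1.87]{Sta}, and the general case follows from it because $\gamma(l+j)=\gamma(l)\gamma(j)q^{lj}$.

\begin{definition}
The \emph{invariant flag generating function} of $\Delta$ in $r\geq 0$ variables is
\begin{align*}
F_\Delta(x_1,\ldots,x_r)=\sum_{0=U_0\subseteq U_1\subseteq\cdots\subseteq U_r=V}\ \prod_{i=1}^r x_i^{\dim U_i/U_{i-1}},
\end{align*}
where all the $U_i$ are $\Delta$-invariant. These polynomials are compatible with setting the last variable to zero, so they define a series $F_\Delta(x)$ in $x=(x_1,x_2,\ldots)$.
\end{definition}

The symmetry of $F_\Delta$ need not be assumed, since it will come out of the proof.

Symmetric functions have coefficients in $\QQ$. The Hall scalar product is given by $\langle m_\lambda,h_\mu\rangle=\delta_{\lambda\mu}$, and $h_k=0$ for $k<0$. If $f$ and $g$ are symmetric functions and $z$ is one extra variable, then
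\begin{align}\label{eq:adjoint}
\langle f,g\,h_k\rangle=\langle [z^k]f(x,z),\,g\rangle ,
\end{align}
where $[z^k]$ takes the coefficient of $z^k$. Indeed, for $g=h_\lambda$ each side is the coefficient of $x^\lambda z^k$ in $f(x,z)$.

The \emph{$q$-Whittaker function} $W_\eta=W_\eta(x;q)$ is the Macdonald function $P_\eta(x;q,t)$ at $t=0$. It is homogeneous of degree $|\eta|$, and its monomial expansion is unitriangular with coefficients polynomial in $q$. Thus the $W_\eta$ form a basis for our fixed value of $q$, and $\widetilde W_\mu$ is defined by $\langle W_\eta,\widetilde W_\mu\rangle=\delta_{\eta\mu}$. The \emph{branching rule} states that, for $r\geq 0$,
\begin{align}\label{eq:branch}
W_\eta(x_1,\ldots,x_r,z)=\sum_\mu\psi_{\eta/\mu}\,W_\mu(x_1,\ldots,x_r)\,z^{|\eta|-|\mu|},
\end{align}
where
\begin{align*}
\psi_{\eta/\mu}=\prod_{i\geq 1}\qbin{\eta_i-\eta_{i+1}}{\mu_i-\eta_{i+1}}.
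\end{align*}
This is Macdonald's tableau formula \cite[Ch.~VI, (6.24) and (7.13$'$)]{Mac} at $t=0$, read one variable at a time, and it is often taken as the definition of $W_\eta$. The coefficient $\psi_{\eta/\mu}$ vanishes unless $\eta_{i+1}\leq\mu_i\leq\eta_i$ for all $i$, and $\psi_{\eta/\eta}=1$.

\section{Linear relations among profile counts}\label{sec:relations}

Let $y=(y_1,y_2,\ldots)$ be indeterminates. For a partition $\mu$, write $y^\mu=\prod_i y_i^{\mu_i}$ and $Y_\mu=\prod_{i\geq 1}\gamma(\mu_i)y_i^{\mu_i}$. We compare the polynomials
\begin{align*}
R_\Delta(y)=\sum_{S\subseteq V}\gamma(\dim S)\,y^{\mu(S)}=\sum_{|\mu|\leq n}a_\mu(\Delta)Y_\mu
\qquad\text{and}\qquad
N_\eta(y)=\sum_\mu\psi_{\eta/\mu}Y_\mu ,
\end{align*}
where $S$ runs over all subspaces of $V$. We do so by evaluating them at the points $q^{-\nu}=(q^{-\nu_1},q^{-\nu_2},\ldots)$, one for each partition $\nu$.

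\begin{lemma}\label{lem:random}
If $|\nu|<n$, then $R_\Delta(q^{-\nu})=0$.
\end{lemma}

\begin{proof}
Write $\nu'=(\lambda_1,\ldots,\lambda_k)$. Choose linear forms $f_1,\ldots,f_k$ on $V$ independently and uniformly at random, and let $K$ be the common kernel of the $|\nu|$ forms
\begin{align*}
f_i\circ\Delta^j\qquad(1\leq i\leq k,\ 0\leq j<\lambda_i).
\end{align*}
A subspace $S$ of profile $\mu$ lies in $K$ exactly when each $f_i$ vanishes on $S_{\lambda_i}$, a space of dimension $\mu_1+\cdots+\mu_{\lambda_i}$. Since $\lambda_i\geq j$ for exactly $\nu_j$ indices $i$, this has probability $q^{-\sum_j\mu_j\nu_j}$. Therefore $R_\Delta(q^{-\nu})$ is the expected value of $\sum_{S\subseteq K}\gamma(\dim S)$. By \eqref{eq:qbin} with $l=0$, $m=\dim K$ and $z=1$, this sum is $1$ if $K=0$ and $0$ otherwise. Hence, for every partition $\nu$,
\begin{align}\label{eq:prob}
R_\Delta(q^{-\nu})=\Pr(K=0).
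\end{align}
If $|\nu|<n$, the probability is zero because $\dim K\geq n-|\nu|$.
\end{proof}

\begin{lemma}\label{lem:newton}
We have $N_\eta(q^{-\nu})\neq 0$ if and only if $\eta\subseteq\nu$.
\end{lemma}

\begin{proof}
Any integers $\mu_i$ with $\eta_{i+1}\leq\mu_i\leq\eta_i$ form a partition. We may therefore sum over each $\mu_i$ separately, and \eqref{eq:qbin} gives
\begin{align}\label{eq:product}
N_\eta(y)=\prod_{i\geq 1}\Bigl(\gamma(\eta_{i+1})\,y_i^{\eta_{i+1}}\prod_{k=\eta_{i+1}}^{\eta_i-1}(1-q^ky_i)\Bigr).
\end{align}
So $N_\eta(q^{-\nu})=0$ if and only if $\eta_{i+1}\leq\nu_i<\eta_i$ for some $i$. If $\eta\subseteq\nu$, there is no such $i$. Otherwise the largest $i$ with $\nu_i<\eta_i$ qualifies, since $\eta_{i+1}\leq\nu_{i+1}\leq\nu_i$.
\end{proof}

The two lemmas combine by the usual triangularity argument of Newton interpolation (see Okounkov \cite{Ok} for its use with nodes indexed by partitions).

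\begin{proposition}\label{prop:key}
We have $R_\Delta=\sum_{\eta\vdash n}a_\eta(\Delta)N_\eta$. Equivalently, for every partition $\mu$,
\begin{align}\label{eq:key}
a_\mu(\Delta)=\sum_{\eta\vdash n}\psi_{\eta/\mu}\,a_\eta(\Delta).
\end{align}
\end{proposition}

\begin{proof}
The difference $N_\eta-Y_\eta$ is a linear combination of the $Y_\mu$ with $|\mu|<|\eta|$. We can therefore write $R_\Delta=\sum_{|\eta|\leq n}b_\eta N_\eta$ with $b_\eta\in\QQ$, and the terms of degree $n$ show that $b_\eta=a_\eta(\Delta)$ for $\eta\vdash n$.

Suppose that $b_\nu\neq 0$ for some $\nu$ with $|\nu|<n$, and take such a $\nu$ of least size. Then $b_\eta=0$ for all $\eta\subsetneq\nu$, so Lemma~\ref{lem:newton} gives $R_\Delta(q^{-\nu})=b_\nu N_\nu(q^{-\nu})\neq 0$. This contradicts Lemma~\ref{lem:random} and proves the first assertion. Comparing coefficients of $Y_\mu$ gives \eqref{eq:key}.
\end{proof}

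\begin{example}
For $n=2$ and $\mu=(1)$, Equation~\eqref{eq:key} reads
\begin{align*}
\sigma((1),\Delta)=(1+q)-\sigma((1,1),\Delta).
\end{align*}
It says that each of the $q+1$ lines in a plane either is invariant or generates the plane.
\end{example}

\section{The profile formula}\label{sec:formula}

The smallest invariant subspace containing a subspace $S$ is $\sum_{j\geq 0}\Delta^jS$, which has dimension $|\mu(S)|$. Thus $S$ lies in exactly one invariant subspace of that dimension, and
\begin{align}\label{eq:restrict}
a_\mu(\Delta)=\sum_{\substack{U\text{ invariant}\\ \dim U=|\mu|}}a_\mu(\Delta|_U).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $r$, for all $V$ and $\Delta$ simultaneously, that
\begin{align}\label{eq:expansion}
F_\Delta(x_1,\ldots,x_r)=\sum_{\eta\vdash n}a_\eta(\Delta)\,W_\eta(x_1,\ldots,x_r).
\end{align}
For $r=0$, both sides are $1$ if $n=0$ and $0$ otherwise. Assume \eqref{eq:expansion} for $r$, and sort the invariant flags with $r+1$ steps by their member $U=U_r$. The induction hypothesis for $\Delta|_U$, followed by \eqref{eq:restrict}, gives
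\begin{align}
F_\Delta(x_1,\ldots,x_r,z)
&=\sum_{U\text{ invariant}}F_{\Delta|_U}(x_1,\ldots,x_r)\,z^{n-\dim U}\notag\\
&=\sum_{|\mu|\leq n}a_\mu(\Delta)\,W_\mu(x_1,\ldots,x_r)\,z^{n-|\mu|}.\label{eq:all}
\end{align}
By \eqref{eq:key} and the branching rule \eqref{eq:branch}, the last sum equals
\begin{align*}
\sum_{\eta\vdash n}a_\eta(\Delta)\sum_\mu\psi_{\eta/\mu}\,W_\mu(x_1,\ldots,x_r)\,z^{n-|\mu|}
=\sum_{\eta\vdash n}a_\eta(\Delta)\,W_\eta(x_1,\ldots,x_r,z).
\end{align*}
This is \eqref{eq:expansion} for $r+1$.

Equations \eqref{eq:expansion} and \eqref{eq:all} now hold for every $r$, and so in infinitely many variables. The first shows that $F_\Delta$ is symmetric. The second, together with \eqref{eq:adjoint}, gives
\begin{align*}
\langle F_\Delta,\widetilde W_\mu\,h_{n-|\mu|}\rangle
=\langle [z^{n-|\mu|}]F_\Delta(x,z),\widetilde W_\mu\rangle=a_\mu(\Delta)
\end{align*}
for $|\mu|\leq n$, which is the stated formula. For $|\mu|>n$, both sides of the formula are zero.
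\end{proof}

\begin{remark}
No structure theory for $\Delta$ was used, and the proof remains valid when $\Delta$ is only semilinear, meaning that it is additive and $\Delta(cv)=\theta(c)\Delta v$ for an automorphism $\theta$ of $\Fq$. The one change is in Lemma~\ref{lem:random}, where $f_i\circ\Delta^j$ is replaced by the linear form $\theta^{-j}\circ f_i\circ\Delta^j$, which has the same kernel. So Theorem~\ref{thm:main} holds for semilinear maps. When $\Delta$ applies $\theta$ to each coordinate of $\Fq^n$, the dimensions $\dim S_j$ are invariants of rank-metric codes studied in \cite{NPH}.
\end{remark}

\section{Application to Krylov sequences}\label{sec:krylov}

Ram \cite[Sec.~7]{Ram} computed the probability that $k$ random Krylov sequences of a common length span $V$. Our proof gives the same probability when the lengths are arbitrary.

\begin{corollary}
Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a partition, let $\nu=\lambda'$, and choose $v_1,\ldots,v_k\in V$ independently and uniformly at random. The vectors $\Delta^jv_i$ with $1\leq i\leq k$ and $0\leq j<\lambda_i$ span $V$ with probability
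\begin{align*}
\sum_{\substack{\eta\vdash n\\ \eta\subseteq\nu}}N_\eta(q^{-\nu})\,\langle F_\Delta,\widetilde W_\eta\rangle ,
\end{align*}
where $N_\eta$ is the product \eqref{eq:product}.
\end{corollary}

\begin{proof}
A matrix is similar to its transpose, so the required probability equals the probability that the forms $f_i\circ\Delta^j$ in Lemma~\ref{lem:random} span $V^*$. This is $\Pr(K=0)$, which equals $R_\Delta(q^{-\nu})$ by \eqref{eq:prob}. Now apply Proposition~\ref{prop:key}, Lemma~\ref{lem:newton} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
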